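\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}

\title{Bernstein-von Mises Theorems for Invariant Functionals\\ of Covariance Matrix in Proportional Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Bernstein-von Mises theorems in the Gaussian covariance model when $p/n$ tends to any positive constant. The prior draws the eigenvectors uniformly and the eigenvalues from an unknown density, for instance a Dirichlet process mixture. Suppose that the true eigenvalues fill out finitely many intervals. Then traces of products of smooth functions of the covariance matrix and analytic functions of the sample covariance matrix, centered at their expectations, have the same normal limit under the posterior and under the sampling distribution. These traces are of order $p$ and their fluctuations are of order one. A single prior, with no bias correction, thus yields asymptotically exact confidence intervals for all spectral moments and, if $\lim p/n<1$, for the log-determinant. It also yields asymptotically exact Frobenius confidence balls for the whole matrix around shrinkage estimators.
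\end{abstract}

\section{Introduction}

In a regular parametric model, the Bernstein-von Mises (BvM) theorem expresses a symmetry. The normalized difference between the parameter and its estimator has the same normal limit whether we fix the data and draw the parameter from the posterior, or fix the parameter and draw the data. This symmetry turns credible sets into confidence sets.

For an unstructured $p\times p$ covariance matrix $\Sigma$, Gao and Zhou \cite{gz} established the symmetry for a range of functionals when $p$ is small compared with $n$. They center the posterior at the plug-in estimator based on the sample covariance $\hS$. For $\log\det\Sigma$ this requires $p^3=o(n)$, which is sharp for that centering, and they leave bias-corrected centerings for future work. Later results treat spectral projectors \cite{silin} and the whole matrix \cite{sarkar}, again with slowly growing dimension. Work in larger dimension has focused on leading eigenvalues and eigenvectors in spiked models \cite{kim,lee}, where the inverse Wishart posterior needs a correction. The survey \cite[Section 6.4]{survey} lists the need for a different prior for each functional among the obstacles to high-dimensional Bayesian inference.

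Frequentist theory reaches much further. When $p/n\to\gamma\in(0,\infty)$, linear spectral statistics of $\hS$ have normal fluctuations of order one \cite{bs}. They can be used to estimate the log-determinant \cite{clz} and spectral moments \cite{kv,rao} after removing a bias of order $p$, and the matrix itself is estimated by shrinking the sample eigenvalues \cite{lp,lw}. We ask whether an ordinary posterior can make all these corrections by itself and also report the right uncertainty.

We show that it can. Let the eigenvectors have the Haar prior, and let the eigenvalues be sampled from a density that has a nonparametric prior. Consider
$$T(\Sigma,\hS)=\tr\big\{g_1(\Sigma)f_1(\hS)\cdots g_m(\Sigma)f_m(\hS)\big\}.$$
Our main theorem states that, if the true spectrum is spread over intervals, then $T-E_\Sigma T$ has the same normal limit under the posterior and under the sampling distribution. It holds for every $\gamma\in(0,\infty)$ and for arbitrary true eigenvectors. The prior depends neither on $T$ nor on $n$. Since $T$ may involve both matrices, the theorem describes the position of the eigenvectors of $\Sigma$ relative to the data, as well as its eigenvalues. This is what leads to confidence balls for the whole matrix.

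Priors with Haar eigenvectors have a long history \cite{yb,bss}, and hierarchical Bayes estimation built on them is studied in \cite{yek}. The difficulty in analyzing them is that the likelihood of the eigenvalues is a spherical integral of full rank. Its logarithm is of order $p^2$ \cite{gzei}, while the likelihood expansions used in \cite{cr,gz} would need its increments to within $o(1)$. Our proof never evaluates this integral. We first show that every centered trace is close to the divergence of a vector field that leaves the sample eigenvalues fixed. This gives a Stein equation for the posterior, with very high probability under the prior predictive law. We then show that any event concerning the sample eigenvalues with prior predictive probability below $\exp\{-(\log p)^C\}$ is also negligible under the truth, although the model has $p(p+1)/2$ parameters.

Several general ideas are borrowed. Stein's method is used for semiparametric BvM theorems by Rosa \cite{rosa}. Passing from the prior predictive law to the truth goes back to Barron \cite{barron} and is called remote contiguity by Kleijn \cite{kleijn}. Our basic integration by parts is a Schwinger-Dyson equation on the orthogonal group, as in \cite{cgm}, and is closely related to the Dunkl equations for spherical integrals in \cite{be}. The new ingredients are Lemmas \ref{lem:transfer} and \ref{lem:div}, which carry out the two steps above.

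Section \ref{sec:frame} gives the general theorems and an example of a prior. Section \ref{sec:ex} applies them to specific functionals, and Section \ref{sec:disc} examines the assumptions. The remaining proofs are in Section \ref{sec:proofs}.

\subsection{Notation}

The spectral norm and the Euclidean norm are both written $\|\cdot\|$, and $\|\cdot\|_F$ is the Frobenius norm. For a random variable, $\|\cdot\|_r$ is the $L^r$ norm. We put $\Omega=\Sigma^{-1}$ and let $\varphi_\sigma$ be the $N(0,\sigma^2)$ density. Throughout, $L=\log p$, and a quantity is \emph{polylogarithmic} if it is at most $L^C$. The positive constants $c,C$ do not depend on $n$ and may change between occurrences. Inequalities are asserted for large $n$. The symbols $o_P$ and $O_P$ refer to the true law of the data, and $\leadsto$ denotes weak convergence.

\section{A General Framework}\label{sec:frame}

We observe $X^n=(X_1,\dots,X_n)$, independent $N(0,\Sigma^*)$ vectors in $\R^p$, and put $\hS=n^{-1}\sum_aX_aX_a^T$. We always assume $p/n\to\gamma\in(0,\infty)$.

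Let $\Pi_0$ be a fixed distribution on positive $C^1$ probability densities on $\R$. The prior $\Pi$ is
\begin{equation}\label{eq:prior}
\rho\sim\Pi_0,\qquad x_1,\dots,x_p\mid\rho\ \text{ i.i.d. from }\rho,\qquad \Sigma=U\diag(e^{x_1},\dots,e^{x_p})U^T,
\end{equation}
where $U$ is an independent Haar orthogonal matrix. Call $\rho$ \emph{$B$-regular} if $\rho(y)\le B$ and $|\rho'(y)|\le B(1+|y|)\rho(y)$ for all $y$. We impose two conditions on $\Pi_0$.
\begin{enumerate}
\item[(P1)] For some $c_0,C>0$ and all $B\ge1$, $\ \Pi_0(\rho\text{ is not $B$-regular})\le C\exp(-B^{c_0})$.
\item[(P2)] For every compact interval there are $C,\sigma_0>0$ such that, for all $\sigma<\sigma_0$ and all probability measures $G$ on that interval,
$$\Pi_0\Big(\int|\rho-G*\varphi_\sigma|\le e^{-1/\sigma}\Big)\ge\exp(-\sigma^{-C}).$$
\end{enumerate}
The condition on the truth involves its eigenvalues only.
\begin{enumerate}
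\item[(S)] We have $\|\Sigma^*\|+\|\Omega^*\|=O(1)$, and the empirical distribution of the eigenvalues of $\Sigma^*$ converges to some $H$. There are $c,\varepsilon>0$, $\kappa\in[1,2)$ and a finite union $\mathcal S\subset(0,\infty)$ of nondegenerate compact intervals such that only $O(1)$ eigenvalues lie outside $\mathcal S$, and every interval $I\subset\mathcal S$ of length $|I|\ge p^{-\varepsilon}$ contains at least $cp|I|^\kappa$ eigenvalues.
\end{enumerate}
Condition (S) asks for no smoothness of $H$. It allows densities with square-root edges, for which $\kappa=3/2$. It holds for the autoregressive matrix $(a^{|i-j|})$ with $0<|a|<1$, whose inverse differs in two entries from a tridiagonal Toeplitz matrix. By interlacing, it is preserved when finitely many bounded spikes are added. The prior uses no knowledge of $\mathcal S$ or $H$.

\subsection{Invariant Pivots}

Let $\mathbb J=(0,\infty)$ if $\gamma<1$ and $\mathbb J=[0,\infty)$ if $\gamma\ge1$. A functional $T(\Sigma,\hS)$ is \emph{admissible} if it is a finite linear combination of traces
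\begin{equation}\label{eq:T}
\tr\big\{g_1(\Sigma)f_1(\hS)\cdots g_m(\Sigma)f_m(\hS)\big\},
\end{equation}
where $g_j\in C^1(\mathbb J)$ and $f_j$ is real analytic on a neighborhood of $\mathbb J$. We require $|f_j(s)|\le C(s+1/s)^C$ on $\mathbb J$ if $\gamma<1$, and $|f_j(s)|\le C(1+s)^C$ on $\mathbb J$ if $\gamma\ge1$. Examples are $\tr\hS^k$, $\tr(\Sigma\hS\Sigma\hS)$ and $\tr\{\Sigma(\hS+I)^{-1}\}$. Define
$$m_T(\Sigma)=E_\Sigma T(\Sigma,\hS),\qquad \xi_T(\Sigma)=T(\Sigma,\hS)-m_T(\Sigma),$$
where $E_\Sigma$ averages over a sample of size $n$ from $N(0,\Sigma)$. Our main theorem concerns the pivot $\xi_T$, which needs no rescaling.

\begin{thm}\label{thm:main}
Assume (P1), (P2) and (S). For every admissible $T$, the limit $V_T=\lim\Var_{\Sigma^*}T(\Sigma^*,\hS)$ exists, and
$$\xi_T(\Sigma^*)\leadsto N(0,V_T),\qquad\qquad \Pi\big(\xi_T(\Sigma)\in\cdot\mid X^n\big)\leadsto N(0,V_T)\ \text{ in probability}.$$
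\end{thm}

Admissible functionals form a linear space. By the Cram\'er-Wold device, any finite collection of pivots therefore has the same joint normal limit under the two laws.

\subsection{Estimable Functionals}

To make inference on $T$ itself we have to estimate $m_T$. Call an admissible $T$ \emph{estimable} if there are functions $f_1,\dots,f_K$ as in (\ref{eq:T}), constants $b_n$, and polynomials $\Psi_n$ of bounded degree converging to a polynomial $\Psi$, such that
$$m_T(\Sigma)=b_n+n\Psi_n(E_\Sigma\hat s)\quad\text{for all }\Sigma,\qquad \hat s=n^{-1}\big(\tr f_1(\hS),\dots,\tr f_K(\hS)\big).$$
Under the truth, $\hat s$ converges in probability to a constant $s^*$. Put
\begin{equation}\label{eq:That}
\hat T=b_n+n\Psi_n(\hat s),\qquad T'=T-\sum_{j=1}^K\partial_j\Psi(s^*)\tr f_j(\hS),\qquad V=V_{T'}.
\end{equation}

\begin{thm}\label{thm:est}
Assume (P1), (P2) and (S). The trace of any noncommutative polynomial in $\Sigma$ and $\hS$ is estimable. For every estimable $T$,
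$$T(\Sigma^*,\hS)-\hat T\leadsto N(0,V),\qquad \Pi\big(T(\Sigma,\hS)-\hat T\in\cdot\mid X^n\big)\leadsto N(0,V)\ \text{ in probability},$$
and the joint limits agree for any finite collection of estimable functionals. If $V>0$, then
\begin{equation}\label{eq:bvm}
\sup_{t\in\R}\Big|\Pi\Big(\frac{T(\Sigma,\hS)-\hat T}{\sqrt V}\le t\,\Big|\,X^n\Big)-\mathbb P\big(N(0,1)\le t\big)\Big|=o_P(1),
\end{equation}
and the posterior $\alpha$-quantile $q_\alpha$ of $T$ satisfies $P_{\Sigma^*}\big(T(\Sigma^*,\hS)\le q_\alpha\big)\to\alpha$ for each $\alpha\in(0,1)$.
\end{thm}

The quantities $\hat T$ and $V$ only describe the limit. Neither is needed to form a credible set.

\subsection{Dirichlet Mixture Prior}

The usual prior for density estimation meets both conditions.

\begin{lemma}\label{lem:dp}
Let $\rho=G*\varphi_\tau$, where $G$ is a Dirichlet process with base distribution $N(0,1)$ and any fixed concentration parameter, and $\tau^{-2}$ is an independent gamma variable. Then (P1) and (P2) hold.
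\end{lemma}

\section{Examples of Matrix Functionals}\label{sec:ex}

Conditions (P1), (P2) and (S) are in force in this section. The following lemma will be used to check that $V>0$.

\begin{lemma}\label{lem:pos}
If $T$ is the trace of a polynomial in $\Sigma$ and $\hS$ whose part of highest degree in $\hS$ is $a\hS^k$, with $a\ne0$ and $k\ge1$, then $V_T>0$.
\end{lemma}

\subsection{Log Determinant}

Let $\tau_{n,p}=\sum_{j=1}^pE\log(\chi^2_{n-j+1}/n)$, which is of order $p$.

\begin{corollary}
If $\gamma<1$, then (\ref{eq:bvm}) holds for $T=\log\det\Sigma$, with $\hat T=\log\det\hS-\tau_{n,p}$ and $V=-2\log(1-\gamma)$.
\end{corollary}
\begin{proof}
By Bartlett's decomposition, $\log\det\hS-\log\det\Sigma$ is a sum of independent variables $\log(\chi^2_{n-j+1}/n)$. So $T$ is estimable with $f_1=\log$, and $V=\lim\sum_{j\le p}2/(n-j+1)$.
\end{proof}

Thus the posterior finds the bias correction of \cite{clz} on its own. For small $\gamma$, the variance agrees to first order with the value $2p/n$ in \cite{gz}.

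\subsection{Spectral Moments}

\begin{corollary}\label{cor:mom}
For every $\gamma\in(0,\infty)$ and every nonconstant polynomial $g$, (\ref{eq:bvm}) holds for $T=\tr g(\Sigma)$. Equal-tailed credible intervals for $T$ have asymptotically exact coverage.
\end{corollary}
\begin{proof}
Let $g$ have leading term $at^k$. By the triangular form (\ref{eq:tri}) of the moment equations, the leading part of $T'$ is $-a\tr\hS^k$. Apply Lemma \ref{lem:pos} and Theorem \ref{thm:est}.
\end{proof}

For $T=\tr\Sigma^2$ we obtain, with the variance known from \cite{sri},
$$\hat T=\frac n{n+1}\Big\{\tr\hS^2-\frac{(\tr\hS)^2}n\Big\},\qquad V=8\gamma\int t^4\,dH+4\gamma^2\Big(\int t^2\,dH\Big)^2.$$

\subsection{Credible Balls}

Let $\tilde\Sigma=\sum_{j=0}^d\hat a_j\hS^j$, where $d$ is fixed and the statistics $\hat a_j$ converge in probability to constants $a_j$. This covers linear shrinkage \cite{lw} and polynomial approximations to nonlinear shrinkage \cite{lp}.

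\begin{corollary}
Let $\hat r$ be the posterior $(1-\alpha)$-quantile of $\|\Sigma-\tilde\Sigma\|_F$. For every $\gamma\in(0,\infty)$,
$$P_{\Sigma^*}\big(\|\Sigma^*-\tilde\Sigma\|_F\le\hat r\big)\to1-\alpha.$$
\end{corollary}
\begin{proof}
Put $f(s)=\sum_ja_js^j$ and $T=\tr\Sigma^2-2\tr\{\Sigma f(\hS)\}$. Apply Theorem \ref{thm:est} jointly to $\tr\Sigma^2$ and the $\tr(\Sigma\hS^j)$. It shows that $\|\Sigma-\tilde\Sigma\|_F^2$ is a statistic plus $T-\hat T$, up to an error that vanishes under both laws. It remains to check $V>0$.

Let $k=\max(\deg f,1)$. By Lemma \ref{lem:genus} and (\ref{eq:tri}), the part of $T'$ of degree $k+1$ in $\hS$ is $2a_k\tr\hS^{k+1}$ if $k\ge2$, and $(2a_1-1)\tr\hS^2$ if $k=1$. There are no higher terms. So Lemma \ref{lem:pos} applies unless $f(s)=a_0+s/2$. In that case the random part of $T'$ is $\tr\{(2a_0I-\Sigma)\hS\}$, and $V=2\gamma\int t^2(t-2a_0)^2dH$. This is positive because $H$ is not a point mass.
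\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with Conjugate Priors}

Under the Wishart prior of \cite{gz}, the posterior mean of $\Sigma$ is $(n\hS+I)/(n+O(1))$. By Jensen's inequality, the posterior mean of $\tr\Sigma^2$ is at least
$$\tr\hS^2-O_P(1)=\tr\Sigma^{*2}+n^{-1}(\tr\Sigma^*)^2-O_P(1).$$
The error is of order $p$, against a standard deviation of order one in Corollary \ref{cor:mom}. A conjugate prior can be tuned to particular functionals. The Jeffreys prior $(\det\Sigma)^{-(p+1)/2}$ is exactly calibrated for $\log\det\Sigma$ when $p\le n$. However, its posterior mean $n\hS/(n-p-1)$ misses even $\tr\Sigma^*$ by an amount of order $p$. The prior (\ref{eq:prior}) handles all these functionals at once.

\subsection{Necessity of a Condition on the Spectrum}

\begin{proposition}
If $\Sigma^*=I$, no sequence of priors satisfies the conclusion of Theorem \ref{thm:main} for all admissible $T$.
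\end{proposition}
\begin{proof}
The deduction of Theorem \ref{thm:est} from Theorem \ref{thm:main}, and Lemma \ref{lem:pos}, use only the first sentence of (S). They would give (\ref{eq:bvm}) for $T=\tr(\Sigma-I)^2$, with $V>0$ and $\hat T=O_P(1)$. This is impossible, since $T\ge0$.
\end{proof}

We do not claim that (S) is the weakest sufficient condition.

\subsection{Scope}

Our results concern traces that are invariant under a simultaneous rotation of $\Sigma$ and the data. They do not cover individual entries, quadratic forms in a fixed direction or individual eigenvalues, which are treated in \cite{gz} when $p=o(n)$. We also do not address the cost of sampling from the posterior.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Write $\lambda_i=e^{x_i}$, $\theta_i=1/\lambda_i$ and $\Lambda=\diag(\lambda_i)$. Let $Z$ be a $p\times n$ standard Gaussian matrix, and put
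$$Y=ZZ^T/n,\qquad \mathsf X=\Lambda^{1/2}Z,\qquad R=\mathsf X\mathsf X^T/n.$$
We use $P_x,E_x$ when $x$ is fixed, and $Q$ for the joint law of $(\rho,x,\mathsf X)$ under the prior. Put $F^\circ=F-E_xF$. Under the prior the data matrix is $U\mathsf X$, so $T(\Sigma,\hS)=T(\Lambda,R)$ and $\xi_T=T^\circ$.

Let $\F$ be the $\sigma$-field generated by the ordered eigenvalues of $R$, which are those of $\hS$. The posterior expectation of a function of $(\rho,x,R)$ depends only on $\hS$, and is unchanged when $\hS$ is conjugated by an orthogonal matrix. It therefore equals $E_Q[\,\cdot\mid\F]$. On $\F$ the true law is $P_{x^*}$, where $x^*$ lists the log-eigenvalues of $\Sigma^*$.

The density of $\mathsf X$ is proportional to $\prod_i\theta_i^{n/2}\exp(-n\theta_iR_{ii}/2)$. Let $\partial_i$ be the derivative in $x_i$ with $\mathsf X$ fixed. The corresponding score is $\frac n2\theta_i(R_{ii}-\lambda_i)$. For $i\ne j$ let $A_{ij}=e_ie_j^T-e_je_i^T$, and let $\D_{ij}$ be the derivative along $\mathsf X\mapsto e^{tA_{ij}}\mathsf X$. Then $\D_{ij}R=A_{ij}R-RA_{ij}$. In particular, for $l\notin\{i,j\}$,
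$$\D_{ij}R_{il}=R_{jl},\quad \D_{ij}R_{jl}=-R_{il},\quad \D_{ij}R_{ij}=R_{jj}-R_{ii},\quad \D_{ij}R_{ii}=-\D_{ij}R_{jj}=2R_{ij}.$$
Define $\delta_{ij}F=n(\theta_i-\theta_j)R_{ij}F-\D_{ij}F$. Rotations preserve Lebesgue measure and all $\F$-measurable functions. Hence, for smooth functions $F,\Phi$ of $R$ with polynomially bounded derivatives,
\begin{equation}\label{eq:rot}
E_x[\delta_{ij}F\mid\F]=0,\qquad E_x[\Phi\,\delta_{ij}F\mid\F]=E_x[F\,\D_{ij}\Phi\mid\F].
\end{equation}

We use two standard Gaussian estimates. First, the singular values of an $m\times n$ standard Gaussian matrix lie within $\sqrt m+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ \cite{ds}. Thus $\|Y\|$ has bounded $L^r$ norm for $r\le n$. Also, the spectral norm of an $m\times m$ principal submatrix of $Y-I$ has $L^r$ norm at most $C\sqrt{m/n}$ for $r\le m\le n$. Second, $\|F-EF\|_r\le C\sqrt r\,\big\|\|\nabla_ZF\|_F\big\|_r$ for $r\ge2$ \cite{pisier}. For a function of $R$, with $\|\Lambda\|\le C$, the chain rule gives
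\begin{equation}\label{eq:G}
\|F^\circ\|_r\le C\sqrt{r/n}\ \big\|\,|\nabla F|\,\big\|_{2r},\qquad 2\le r\le n/2,
\end{equation}
where $|\nabla F|$ is the local Lipschitz constant in $R$ for the Frobenius norm.

Finally, we quote the genus expansion for real Wishart matrices, a consequence of Wick's formula \cite{red}.

\begin{lemma}\label{lem:genus}
Consider $m$ traces of the form $\tr(D_1YD_2Y\cdots D_kY)$ with deterministic diagonal $D_l$. Their joint cumulant is $n^{2-m}$ times a polynomial in $1/n$ and in the normalized traces $n^{-1}\tr(\cdot)$ of products of the diagonal matrices. The polynomial depends only on the lengths of the traces, and each of its monomials uses each diagonal matrix once. For $m=1$, the coefficient of $n^{-1}\tr(D_1\cdots D_k)$ is $1+O(1/n)$.
\end{lemma}

In particular, with $u_j=n^{-1}\tr\Lambda^j$,
\begin{equation}\label{eq:tri}
n^{-1}E_x\tr R^k=\big(1+O(1/n)\big)u_k+\text{a polynomial in }u_1,\dots,u_{k-1},1/n.
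\end{equation}
Solving recursively, $u_k$ is a polynomial in $n^{-1}E_x\tr R^j$, $j\le k$, with bounded degree and convergent coefficients.

\subsection{Proof of Theorem \ref{thm:main} \& Theorem \ref{thm:est}}

The argument rests on three lemmas, which are proved in later subsections.

\begin{lemma}\label{lem:transfer}
Assume (P2) and (S). There is $C_0\ge1$ such that, with $q=L^{C_0}$, every sequence of events $A_n\in\F$ with $Q(A_n)\le e^{-q}$ satisfies $P_{x^*}(A_n)\to0$.
\end{lemma}

Fix $M>0$ and put $\eta=p^{-1/4}$. The \emph{weight} of a $C^1$ function $a$ on $(-\infty,M]$ is $[a]=\sup|a|+\eta\sup|a'|$, so that $[ab]\le[a][b]$. Write $a(x)=\diag(a(x_i))$. A \emph{word} of degree $k$ is a product
$$W=a_0(x)Ra_1(x)R\cdots Ra_k(x),$$
and its weight is $[W]=\prod_l[a_l]$. For a finite sum of words we add the weights and take the largest degree. Let $\mathcal X$ be the set of $x$ with $\max_ix_i\le M-1$ and, if $\gamma<1$, also $\min_ix_i\ge-M$.

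\begin{lemma}\label{lem:approx}
Let $T$ be admissible. For each $d\ge1$ there is a sum of words, of degree at most $Cd$ and weight at most $C^d$, whose trace $T_d$ satisfies
$$\sup_{x\in\mathcal X}\|T^\circ-T_d^\circ\|_{L^r(P_x)}\le C\sqrt r\,e^{-cd}+o(1)$$
whenever $d=O(\log L)$ and $r\ge2$ is polylogarithmic. Moreover, $\Var_xT$ is bounded on $\mathcal X$. There is a number $V_T$ such that $\Var_xT\to V_T$ and $T^\circ\leadsto N(0,V_T)$ along every sequence $x\in\mathcal X$ for which the empirical distribution of the $\lambda_i$ tends to $H$.
\end{lemma}

Define the kernels
$$\omega(y,z)=\frac{\eta^2}{\eta^2+(y-z)^2},\qquad \Gamma(y,z)=\frac{1-\omega(y,z)}{e^{-y}-e^{-z}},\qquad\Gamma(y,y)=0,$$
and write $\omega_{ij},\Gamma_{ij}$ for their values at $(x_i,x_j)$. To a sum of words $F$ and a function $v$ we attach a vector field and a random variable,
\begin{align*}
\V&=\frac1n\sum_{i\ne j}\Gamma_{ij}F_{ij}\D_{ij}-\frac2n\sum_i\lambda_iv(x_i)\partial_i,\\
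\delta(\V)&=\frac1n\sum_{i\ne j}\Gamma_{ij}\delta_{ij}F_{ij}+\sum_iv(x_i)(R_{ii}-\lambda_i).
\end{align*}

\begin{lemma}\label{lem:div}
Let $B\ge1$ and $r\ge2$ be polylogarithmic. Let $\rho$ be $B$-regular with mass at least $1/2$ on $(-\infty,M]$, and let the $x_i$ be i.i.d.\ from its normalized restriction $\rho_M$ to that set. Let $\xi=(\tr W)^\circ$, where $W$ is a sum of words of degree $O(\log L)$ and weight $p^{o(1)}$. Then there are a sum of words $F$ of degree $O(\log L)$ and a function $v$, both of weight $p^{o(1)}$ and depending measurably on $\rho$, such that, uniformly in $\rho$,
$$\|\delta(\V)-\xi\|_r+\|\V\xi-E_x\xi^2\|_r\le p^{-1/8+o(1)}.$$
The norms are taken over both $x$ and $Z$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A\in\F$ be the event that $\|R\|\le e^{M-2}$ and, if $\gamma<1$, also $\lambda_{\min}(R)\ge e^{1-M}$. Fix $M$ so large that $x^*\in\mathcal X$ and $P_{x^*}(A)\to1$. Lemma \ref{lem:approx} gives the existence of $V_T$ and the sampling limit.

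Take $q$ from Lemma \ref{lem:transfer}. An $\F$-measurable variable exceeds $e$ times its $L^q(Q)$ norm with $Q$-probability at most $e^{-q}$. Together with Jensen's inequality, this gives, for any sequence of random variables $\zeta$,
\begin{equation}\label{eq:use}
\|1_A\zeta\|_{L^q(Q)}\to0\quad\Longrightarrow\quad E_Q\big[|\zeta|\,\big|\,\F\big]=o_P(1).
\end{equation}

\medskip\noindent\textbf{Part I: localization.} Put $B=q^{2/c_0}$. Let $\mathcal E_0$ be the event that $\rho$ satisfies the hypotheses of Lemma \ref{lem:div} and $\max_ix_i\le M$. Let $\mathcal E_1=\mathcal E_0\cap\{x\in\mathcal X\}$. We have $\lambda_{\min}(R)\le R_{ii}\le\|R\|$, and $R_{ii}$ is distributed as $\lambda_i\chi_n^2/n$. Hence $P_x(A)\le e^{-cn}$ for $x\notin\mathcal X$. If $\rho$ has mass less than $1/2$ on $(-\infty,M]$, then $x\in\mathcal X$ has probability at most $2^{-p}$. By (P1),
\begin{equation}\label{eq:loc}
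Q\big((A\cap\mathcal E_0)\setminus\mathcal E_1\big)\le e^{-cn},\qquad Q(A\setminus\mathcal E_1)\le Ce^{-q^2}.
\end{equation}
So $Q(\mathcal E_1\mid\F)=1-o_P(1)$ by (\ref{eq:use}). Put $\xi=T_d^\circ$, where $d=\lceil C\log q\rceil$ and $C$ is large. Lemma \ref{lem:approx} and (\ref{eq:use}) give $E_Q[1_{\mathcal E_1}|\xi_T-\xi|\mid\F]=o_P(1)$. It suffices to find the posterior limit of $\xi$.

\medskip\noindent\textbf{Part II: the variance.} For fixed $j$, (\ref{eq:G}) gives $\|1_{\mathcal E_0}(\tr R^j)^\circ\|_{L^q(Q)}\le C\sqrt q$. By (\ref{eq:use}), $n^{-1}(\tr\hS^j-E_x\tr R^j)$ tends to zero under the posterior. With $x^*$ in place of $x$, it tends to zero under the truth. Inverting (\ref{eq:tri}), each moment of the empirical distribution of the $\lambda_i$ converges under the posterior to that of $H$. On $\mathcal E_1$ these distributions are supported in $[0,e^M]$, so every weak neighborhood of $H$ has posterior probability $1-o_P(1)$. Lemma \ref{lem:approx} now yields
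\begin{equation}\label{eq:var}
E_Q\big[1_{\mathcal E_1}|E_x\xi^2-V_T|\,\big|\,\F\big]=o_P(1).
\end{equation}

\medskip\noindent\textbf{Part III: the Stein equation.} Given $\rho$ and $\mathcal E_0$, the $x_i$ are i.i.d.\ from $\rho_M$. Take $F,v$ from Lemma \ref{lem:div} with $r=q$. Multiply $v$ by a fixed smooth function that equals one on $(-\infty,M-1]$ and vanishes at $M$. This does not change $\V$ or $\delta(\V)$ on $\mathcal E_1$. Put
$$h(y)=e^yv(y),\qquad \zeta_0=\frac2n\sum_i\frac{(h\rho)'(x_i)}{\rho(x_i)}.$$
The summands are centered under $\rho_M$ because $h(M)=0$. They are bounded by $p^{1/4+o(1)}$ because $\rho$ is $B$-regular and $[v]\le p^{o(1)}$. Hoeffding's inequality gives $\|1_{\mathcal E_0}\zeta_0\|_{L^q(Q)}\le p^{-1/4+o(1)}$.

Apply (\ref{eq:rot}) with $\Phi=e^{\mathrm it\xi}$, and integrate by parts in each $x_i$ over $(-\infty,M]$ with $\mathsf X$ fixed. There are no boundary terms, since $h(M)=0$ and the likelihood vanishes as $x_i\to-\infty$. We obtain the exact identity
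$$E_Q\Big[1_{\mathcal E_0}\big\{\delta(\V)+\zeta_0-\mathrm it\,\V\xi\big\}e^{\mathrm it\xi}\,\Big|\,\F\Big]=0.$$
On $\mathcal E_0$, the variables $\delta(\V)$, $\zeta_0$ and $\V\xi$ are bounded by $p^C(1+\|Y\|)^{O(\log L)}$. By (\ref{eq:loc}) and H\"older's inequality, their restrictions to $(A\cap\mathcal E_0)\setminus\mathcal E_1$ have $L^q(Q)$ norms at most $p^Ce^{-cn/(2q)}\to0$. On $\mathcal E_1$ we use Lemma \ref{lem:div} and the bound on $\zeta_0$. By (\ref{eq:use}) and (\ref{eq:var}),
$$\sup_t\,(1+|t|)^{-1}\Big|E_Q\big[1_{\mathcal E_1}(\xi-\mathrm itV_T)e^{\mathrm it\xi}\,\big|\,\F\big]\Big|=o_P(1).$$
Thus $\phi(t)=E_Q[1_{\mathcal E_1}e^{\mathrm it\xi}\mid\F]$ satisfies $\phi(0)=1-o_P(1)$, and $\phi'(t)=-tV_T\phi(t)+o_P(1)$ uniformly on compact sets. It follows that $\phi(t)\to e^{-t^2V_T/2}$ uniformly on compact sets, in probability. L\'evy's continuity theorem, applied along subsequences, gives the posterior limit.
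\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
If $T$ is the trace of a polynomial, then by Lemma \ref{lem:genus}, $m_T/n$ is a polynomial in $1/n$, $p/n$ and finitely many $u_j$. Inverting (\ref{eq:tri}) shows that $T$ is estimable, with $f_j(s)=s^j$.

Now let $T$ be estimable. With probability tending to one, the spectrum of $\hS$ lies in a fixed compact subset of $\mathbb J$. So $\hat s$ converges, by Lemma \ref{lem:genus} and polynomial approximation. The vector $z(\Sigma)=n(\hat s-E_\Sigma\hat s)$ consists of pivots, and by Theorem \ref{thm:main} it is tight under both laws. Taylor's formula gives
$$T-\hat T=\xi_T-n\big\{\Psi_n(\hat s)-\Psi_n(\hat s-z/n)\big\}=\xi_T-\nabla\Psi(s^*)^Tz+o(1)=\xi_{T'}+o(1)$$
in probability under both laws. Theorem \ref{thm:main} gives the marginal and joint limits. If $V>0$, the limit is continuous, so (\ref{eq:bvm}) holds and $q_\alpha-\hat T$ converges in probability to the $\alpha$-quantile of $N(0,V)$. This gives the coverage statement.
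\end{proof}

\subsection{Proof of Lemma \ref{lem:div}}

We need the following estimates for words.

\begin{lemma}\label{lem:words}
Let $x\in(-\infty,M]^p$, let $r\ge2$ be polylogarithmic, and let $W,W'$ be words of degree $O(\log L)$. In (a)--(c), their diagonal factors may be any diagonal matrices of norm at most one that depend only on $x$, the matrix $N$ depends only on $x$, and norms are taken under $P_x$.
\begin{enumerate}
\item[(a)] $E_xW_{ij}=0$ for $i\ne j$. Also $\|W_{ij}^\circ\|_r\le L^Cp^{-1/2}$ for all $i,j$, and $\|(\tr W)^\circ\|_r\le L^C$.
\item[(b)] $\big\|\big(\sum_{i,j}N_{ij}W_{ij}^\circ W_{ij}'^\circ\big)^\circ\big\|_r\le L^Cp^{-1}\|N\|_F$.
\item[(c)] $\big\|\big(\sum_{i,j}N_{ij}W_{ii}^\circ W_{jj}'^\circ\big)^\circ\big\|_r\le L^Cp^{-1/2}\|N\|$.
\item[(d)] If $[W]\le1$ and the $x_i$ are i.i.d., there is a function $\mu_W$ with $[\mu_W]\le L^C$ and $\|E_xW_{ii}-\mu_W(x_i)\|_r\le L^Cp^{-1/2}$.
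\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:div}]
We may assume $r\ge L$. Then a maximum over $p$ variables costs at most a factor $e$ in $L^r$.

\medskip\noindent\textbf{Part I: the kernels.} With $u=y-z$,
$$\Gamma(y,z)=-e^{(y+z)/2}\,\frac{u/2}{\sinh(u/2)}\,\frac{u}{u^2+\eta^2}.$$
So $\Gamma$ is antisymmetric. For $y,z\le M$ we have $|\Gamma|\le C/(|u|+\eta)$ and $|\partial_y\Gamma|\le C/(|u|+\eta)+C/(u^2+\eta^2)$. In particular, the matrix $(\Gamma_{ij}/n)$ has Frobenius norm at most $Cp^{1/4}$. Define
$$\bar\Gamma a(y)=\frac pn\int\Gamma(y,z)a(z)\rho_M(z)\,dz.$$
Since $\rho_M\le2B$, we have $[\bar\Gamma a]\le CBL\sup|a|$. For a word $P$ of degree $O(\log L)$ with $[P]\le1$, Lemma \ref{lem:words}(d) and Hoeffding's inequality given $x_i$ yield
\begin{equation}\label{eq:mf}
\Big\|\max_i\Big|\frac1n\sum_j\Gamma_{ij}E_xP_{jj}-\bar\Gamma\mu_P(x_i)\Big|\Big\|_r\le L^C\eta^{-1}p^{-1/2}=L^Cp^{-1/4}.
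\end{equation}
Next, $0\le\omega\le1$ and $\int\omega(y,z)\rho_M(z)\,dz\le2\pi B\eta$. Hoeffding's inequality gives $\|\sum_j\omega_{ij}\|_r\le L^Cp\eta$, and therefore
\begin{equation}\label{eq:om}
\Big\|\Big(\sum_{i,j}\omega_{ij}^2\Big)^{1/2}\Big\|_r\le L^Cp^{7/8}.
\end{equation}

\medskip\noindent\textbf{Part II: reducing the degree.} Let $W$ be one word of degree $k=O(\log L)$, all of whose factors have weight at most one. If $k=0$, then $(\tr W)^\circ=0$. If $k=1$, then $(\tr W)^\circ=\delta(\V)$ with $F=0$ and $v=a_0a_1$. For $k\ge2$, write $\tr W=\sum_{i,j}F_{ij}R_{ij}$, where $F$ is a word of degree $k-1$. Since $1=\omega_{ij}+\Gamma_{ij}(\theta_i-\theta_j)$,
\begin{equation}\label{eq:split}
\tr W=\frac1n\sum_{i\ne j}\Gamma_{ij}\delta_{ij}F_{ij}+\sum_{i,j}\omega_{ij}F_{ij}R_{ij}+\frac1n\sum_{i\ne j}\Gamma_{ij}\D_{ij}F_{ij}.
\end{equation}
The first sum has mean zero given $x$, and is of the form $\delta(\V)$.

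After centering, the second sum in (\ref{eq:split}) equals
$$\Big(\sum_{i,j}\omega_{ij}F_{ij}^\circ R_{ij}^\circ\Big)^\circ+\sum_i\lambda_iF_{ii}^\circ+\sum_i(E_xF_{ii})R_{ii}^\circ.$$
By Lemma \ref{lem:words}(b) and (\ref{eq:om}), the first term has norm at most $L^Cp^{-1/8}$. The second is $(\tr\Lambda F)^\circ$. By parts (a) and (d), the third is within $L^Cp^{-1/2}$ of $(\tr\mu_F(x)R)^\circ$.

For the third sum in (\ref{eq:split}), the product rule shows that $\D_{ij}F_{ij}$ is a signed sum of $2(k-1)$ terms
$$(PA_{ij}P')_{ij}=P_{ii}P'_{jj}-P_{ij}P'_{ij},$$
where $P,P'$ are words with $PP'=F$. By Lemma \ref{lem:words}(b), the centered contribution of $P_{ij}P'_{ij}$ has norm at most $L^Cp^{-3/4}$. The centered contribution of $P_{ii}P'_{jj}$ is
$$\frac1n\Big(\sum_{i,j}\Gamma_{ij}P_{ii}^\circ P_{jj}'^\circ\Big)^\circ+\sum_iP_{ii}^\circ\,\frac1n\sum_j\Gamma_{ij}E_xP'_{jj}-\sum_iP_{ii}'^\circ\,\frac1n\sum_j\Gamma_{ij}E_xP_{jj}.$$
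By Lemma \ref{lem:words}(a), (c) and (\ref{eq:mf}), this is within $L^Cp^{-1/4}$ of
$$\big(\tr\{\bar\Gamma\mu_{P'}(x)P\}\big)^\circ-\big(\tr\{\bar\Gamma\mu_P(x)P'\}\big)^\circ.$$

We have written $(\tr W)^\circ$ as a term $\delta(\V)$, plus an error of norm at most $L^Cp^{-1/8}$, plus the centered trace of a sum of words of degree at most $k-1$ and weight at most $L^C$. Apply the same reduction to these words, using linearity. It stops after at most $k$ rounds, during which weights and errors grow by at most $L^{Ck}=\exp\{O((\log L)^2)\}=p^{o(1)}$. Adding up the fields gives $F$ and $v$, and proves the bound on $\delta(\V)-\xi$.

\medskip\noindent\textbf{Part III: the term $\V\xi$.} Differentiating $E_x\xi=0$ in $x_i$ gives $E_x\partial_i\xi=-\frac n2\theta_iE_x[\xi(R_{ii}-\lambda_i)]$. Together with (\ref{eq:rot}), this shows that $E_x\V\xi=E_x[\xi\,\delta(\V)]$. By Part II and Lemma \ref{lem:words}(a), the latter is within $p^{-1/8+o(1)}$ of $E_x\xi^2$ in $L^r$.

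It remains to bound $(\V\xi)^\circ$. We have $\D_{ij}\xi=W'_{ij}$ for a sum of words $W'$ of weight $p^{o(1)}$, because the transpose of a word is a word. By Lemma \ref{lem:words}(b), $n^{-1}\sum\Gamma_{ij}F_{ij}W'_{ij}$ fluctuates by at most $p^{-3/4+o(1)}$. Up to a function of $x$, the variable $\sum_i\lambda_iv(x_i)\partial_i\xi$ is a sum of traces of words in which one factor $a_l(y)$ has been replaced by $e^yv(y)a_l'(y)$. By Lemma \ref{lem:words}(a), after multiplication by $2/n$ it also fluctuates by at most $p^{-3/4+o(1)}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:transfer}}

Here we index the laws by $\theta$. Inversion is bi-Lipschitz on compact subsets of $(0,\infty)$, so the $\theta_i^*$ satisfy the counting condition in (S) on $\mathcal S^{-1}$, with new constants. Put $k=\lceil L\rceil$ and $w=L^{-a}$, where $a(1-\kappa/2)>1$. Partition $\mathcal S^{-1}$ into intervals with lengths in $[w,2w]$, called \emph{windows}. Each window $I$ contains $p_I\ge cpw^\kappa$ of the $\theta_i^*$. The remaining $O(1)$ coordinates are called \emph{outliers}. Put $b=\lfloor cpw^\kappa/(2k)\rfloor$. Then $p_I\ge2kb$, and $n/b$ is polylogarithmic.

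The first lemma shows that a motion inside a window that preserves $k$ power sums is almost invisible in the sample eigenvalues.

\begin{lemma}\label{lem:score}
Let $\theta\in[1/C,C]^p$ and let $I$ be a window. Let $J_1,\dots,J_k$ be disjoint sets, each consisting of $b$ indices $y$ with $\theta_y\in I$. Let $\dot\theta\in\R^p$ be supported on indices $i\notin\bigcup_lJ_l$ with $\theta_i\in I$. Put $|\dot\theta|_1=\sum_i|\dot\theta_i|$ and
$$\bar s=-\frac n2E_\theta\Big[\sum_i\dot\theta_iR_{ii}^\circ\,\Big|\,\F\Big].$$
For $2\le r\le b/2$ we have $\|\bar s\|_r\le C\sqrt{rn/b}\,|\dot\theta|_1$. If $\sum_i\dot\theta_i\theta_i^j=0$ for $0\le j<k$, then $\|\bar s\|_r\le p^{-5}|\dot\theta|_1$.
\end{lemma}

\begin{proof}
For distinct indices let $\langle y_1,\dots,y_j\rangle=R_{y_1y_2}R_{y_2y_3}\cdots R_{y_jy_1}$, with $\langle y\rangle=R_{yy}$. Write $\simeq$ for equality of conditional expectations given $\F$. Apply (\ref{eq:rot}) to the pair $(i,y)$ and $F=R_{iy_1}R_{y_1y_2}\cdots R_{y_jy}$, where $F=R_{iy}$ if $j=0$. This gives
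$$\langle y_1,\dots,y_j,i\rangle\simeq\langle y_1,\dots,y_j,y\rangle+n(\theta_y-\theta_i)\langle y_1,\dots,y_j,y,i\rangle.$$
Iterate $k$ times, starting from $\langle i\rangle$, and average over $y_l\in J_l$. We obtain a form of Newton's interpolation formula,
\begin{equation}\label{eq:newton}
R_{ii}\simeq\sum_{j=1}^kS_j(\theta_i)+\epsilon_i.
\end{equation}
Here $S_1=b^{-1}\tr R_{J_1J_1}$ and, with $D_l(t)=\diag(\theta_y-t)_{y\in J_l}$,
\begin{align*}
S_j(t)&=n^{j-1}b^{-j}\tr\big\{D_1(t)R_{J_1J_2}\cdots D_{j-1}(t)R_{J_{j-1}J_j}R_{J_jJ_1}\big\},\qquad j\ge2,\\
\epsilon_i&=(n/b)^kR_{iJ_1}D_1(\theta_i)R_{J_1J_2}\cdots D_k(\theta_i)R_{J_ki}.
\end{align*}
Let $\mathcal N$ be the spectral norm of the principal submatrix of $R-\Lambda$ on $\{i\}\cup\bigcup_lJ_l$. It bounds all the off-diagonal blocks above, and its $L^{2rk}$ norm is at most $C\sqrt{kb/n}$. So the $L^{2rk}$ norm of $2nw\mathcal N/b$ is at most
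$$\vartheta=Ckw^{1-\kappa/2}\to0.$$
We have $|\epsilon_i|\le(2nw\mathcal N/b)^k\mathcal N$, whence $\|\epsilon_i^\circ\|_r\le C\vartheta^k\le p^{-7}$. For $t\in I$ we have $|\nabla S_j(t)|\le jb^{-1/2}(2nw\mathcal N/b)^{j-1}$. By (\ref{eq:G}),
$$\sum_j\|S_j(t)^\circ\|_r\le C\sqrt{r/(nb)}\sum_jj\vartheta^{j-1}\le C\sqrt{r/(nb)}.$$
Centering (\ref{eq:newton}) proves the first bound. The function $\sum_jS_j(t)$ is a polynomial in $t$ of degree less than $k$, and it is the same for all $i$. Under the additional hypothesis it cancels from $\bar s$, which proves the second bound.
\end{proof}

For a window $I$, let $\mathbf t_I:I\to\R^k$ be the vector of Chebyshev polynomials of degrees $1,\dots,k$, composed with the affine map from $I$ to $[-1,1]$. Thus $\|\mathbf t_I\|\le\sqrt k$. Say that $\theta$ is \emph{$\Delta$-close} to $\theta^*$ if the following hold after a permutation of its coordinates. Each outlier has $|\theta_i-\theta_i^*|\le1/p$, every other $\theta_i$ lies in the same window as $\theta_i^*$, and
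$$\Big\|\sum_{i:\,\theta_i^*\in I}\big\{\mathbf t_I(\theta_i)-\mathbf t_I(\theta_i^*)\big\}\Big\|\le\Delta\qquad\text{for every window }I.$$

\begin{lemma}\label{lem:path}
For every polylogarithmic $\Delta$ there is a polylogarithmic $r\to\infty$ with the following property. If $\theta$ is $\Delta$-close to $\theta^*$, $A\in\F$ and $P_{\theta^*}(A)\ge2^{-r}$, then $P_\theta(A)\ge4^{-r}$.
\end{lemma}

\begin{proof}
Permuting $\theta$ does not change the law on $\F$. Along a piecewise $C^1$ path, the derivative of $P_\theta(A)$ is $E_\theta[1_A\bar s]$, with $\bar s$ defined as in Lemma \ref{lem:score}. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\Big|\frac d{dt}P_{\theta(t)}(A)^{1/r}\Big|\le\frac{\|\bar s\|_r}r.
\end{equation}
We join $\theta^*$ to $\theta$ one window at a time, using a small reservoir of coordinates to keep the power sums constant. Fix a window $I$.

For $\alpha\in\R^k$, define $\Xi(\alpha)=(\sum_{l=1}^k\cos j\alpha_l)_{1\le j\le k}$. This is the sum of $\mathbf t_I$ over the $k$ points of $I$ with rescaled positions $\cos\alpha_l$. At $\alpha^0_l=\pi l/(k+1)$, the Jacobian $(-j\sin j\alpha_l^0)$ has all singular values at least one, by orthogonality of the discrete sine transform. The Jacobian is also $k^3$-Lipschitz. So $\Xi$ has a $C^1$, $2$-Lipschitz local inverse on the ball of radius $1/(4k^3)$ around $\Xi(\alpha^0)$.

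The Steinitz lemma \cite{gs} states that vectors of norm at most one in $\R^k$ with sum zero can be ordered so that all partial sums have norm at most $k$. The increments $\mathbf t_I(\theta_i)-\mathbf t_I(\theta_i^*)$, with their average subtracted, have norm at most $4\sqrt k$. Hence we can order the indices of the window so that the increments over any consecutive block sum to a vector of norm at most $\Delta+8k^{3/2}$. Put $N=\lceil8k^3(\Delta+10k^{3/2})\rceil$, and let the first $kN$ indices form the reservoir. The path has three stages.
\begin{enumerate}
\item Move the reservoir to the $k$ points given by $\alpha^0$, placing $N$ coordinates at each.
\item Move the other coordinates linearly from $\theta_i^*$ to $\theta_i$, one at a time and in the chosen order. The accumulated change $z$ in their sum of $\mathbf t_I$ always satisfies $\|z\|\le\Delta+10k^{3/2}$. At the same time, move the reservoir so that $\Xi(\alpha)=\Xi(\alpha^0)-z/N$.
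\item Move the reservoir to its final positions.
\end{enumerate}
At most $kN+1\le kb$ coordinates move at any time. So the sets $J_l$ of Lemma \ref{lem:score} can be chosen among the resting coordinates. Stages 1 and 3 have total $\ell_1$ length at most $4kNw$. In stage 2 the first $k$ power sums in the window are constant, so the second bound of Lemma \ref{lem:score} applies. The $\ell_1$ length of that stage is at most $Ck^3p$, since $\|\mathbf t_I'\|\le2k^{5/2}/w$.

After treating the $O(1/w)$ windows, move each outlier by at most $1/p$, using $\|nR_{ii}^\circ\|_r\le C\sqrt{rn}$. Integrating (\ref{eq:holder}) gives
$$\big|P_\theta(A)^{1/r}-P_{\theta^*}(A)^{1/r}\big|\le\ell/\sqrt r,\qquad \ell=CkN\sqrt{n/b},$$
for $2\le r\le b/2$. The number $\ell$ is polylogarithmic and does not depend on $r$. Take $r=16\ell^2$.
\end{proof}

To bound the prior mass of close vectors we use a small ball estimate that requires no nondegeneracy.

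\begin{lemma}\label{lem:ball}
Let $S$ be a sum of at most $p$ i.i.d.\ centered vectors in $\R^m$ of norm at most one, where $m$ is polylogarithmic. Then $\mathbb P\big(\|S\|\le(20mL)^3\big)\ge p^{-3m}$.
\end{lemma}

\begin{lemma}\label{lem:mass}
There is a polylogarithmic $\Delta$ such that $\Pi(\theta\text{ is $\Delta$-close to }\theta^*)\ge\exp(-L^C)$.
\end{lemma}

\begin{proof}
\textbf{Part I: matching moments.} Put $p'=\sum_Ip_I$, and let $\mu_I$ give mass $1/p'$ to each $\theta_i^*\in I$. Let $\sigma=L^{-a'}$, with $a'>1$ to be chosen, and let $\nu_t$ be the law of $t\exp\{\sigma N(0,1)\}$. Let $I'$ consist of the points of $I$ at distance at least $\sqrt\sigma$ from its endpoints. For $t\in I'$, $\nu_t$ has mass at most $1/p$ outside $(t-\sqrt\sigma,t+\sqrt\sigma)$.

We claim that there is a finite measure $G_I$ on $I'$ such that the restriction $\nu^I$ of $\int\nu_t\,G_I(dt)$ to $I$ has the same moments of orders $0,\dots,k$ as $\mu_I$. Consider the functionals $g\mapsto\int_Ig\,d\nu_t$, $t\in I'$, on polynomials of degree at most $k$. They form a compact set and take values at least $1/2$ at $g=1$, so they generate a closed convex cone. If the claim fails, separation gives $g$ with
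$$\sup_I|g|=1,\qquad \int_Ig\,d\nu_t\ge0\ \text{ for all }t\in I',\qquad\int g\,d\mu_I<0.$$
Markov's inequality for polynomials gives $|g'|\le2k^2/w$ on $I$. Hence $g\ge-\epsilon$ on $I$, where $\epsilon=4k^2\sqrt\sigma/w+2/p$. For large $a'$ we have $\epsilon<1$. Then $\sup_Ig=1$, and $g\ge1/2$ on a subinterval of length $w/(4k^2)$. By (S), $\int g\,d\mu_I\ge c(w/k^2)^\kappa-\epsilon$. This is positive for large $a'$, a contradiction.

Now $\nu=\sum_I\nu^I$ is a probability measure, and $G=\sum_IG_I$ has total mass at most $(1-1/p)^{-1}$. Normalize $G$ and, if there are outliers, mix in their empirical distribution with weight $1/p$. Call the result $G_0$, and put $\bar\nu=\int\nu_t\,G_0(dt)$. Then $\bar\nu\ge(1-1/p)^2\nu$, and $\bar\nu$ gives mass at least $p^{-3}$ to the $1/p$-neighborhood of each outlier.

\medskip\noindent\textbf{Part II: sampling.} Let $\mathbf u(\theta)$ list the vectors $1_I(\theta)(1,\mathbf t_I(\theta))$ over all windows. Its dimension is $m=O(k/w)$, and $\|\mathbf u\|\le\sqrt{k+1}$. By Part I, $p'\int\mathbf u\,d\nu=\sum_i\mathbf u(\theta_i^*)$. Put
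$$\Delta_0=2\sqrt{k+1}\,(20mL)^3,\qquad s=\big\lceil\Delta_0/\min_I\nu(I)\big\rceil.$$
Both are polylogarithmic, since $\nu(I)=p_I/p'\ge cw^\kappa$. Draw $p'-s$ points from $\nu$. By Lemma \ref{lem:ball}, with probability at least $p^{-3m}$ their sum of $\mathbf u$ is within $\Delta_0$ of its mean. Each window then contains at most $p_I-s\nu(I)+\Delta_0\le p_I$ points. With probability at least $(cw^\kappa)^s$, the next $s$ draws bring every count to exactly $p_I$. The sums of $\mathbf t_I$ then match those of $\theta^*$ within $\Delta=\Delta_0+2s\sqrt{k+1}$. Using the last $p-p'$ draws for the outliers, we get
$$\bar\nu^{\otimes p}(\theta\text{ is $\Delta$-close to }\theta^*)\ge(1-1/p)^{2p}\,p^{-3m}(cw^\kappa)^s\,p^{-3(p-p')}\ge\exp(-L^{C_1}),$$
where $C_1\ge1$ does not depend on $a'$. Take also $a'>C_1$.

Under $\bar\nu$, the variable $-\log\theta$ has a density $\rho_0$ that is the convolution of $\varphi_\sigma$ with a probability measure on a fixed compact interval. If $\int|\rho-\rho_0|\le e^{-1/\sigma}$, the $p$-fold products differ in total variation by at most $pe^{-1/\sigma}\le\frac12\exp(-L^{C_1})$. By (P2), such $\rho$ have prior probability at least $\exp(-L^{Ca'})$.
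\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Take $\Delta$ from Lemma \ref{lem:mass} and $r$ from Lemma \ref{lem:path}. If $A\in\F$ and $P_{\theta^*}(A)\ge2^{-r}$, then $Q(A)\ge4^{-r}\exp(-L^C)$. This exceeds $\exp(-L^{C_0})$ when $C_0$ is large. So $Q(A_n)\le\exp(-L^{C_0})$ forces $P_{\theta^*}(A_n)<2^{-r}\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dp}}

We have $\rho\le1/\tau$. Since $\varphi_\tau(y-z)$ decreases in $|y-z|$, Chebyshev's association inequality gives
$$|\rho'(y)|\le\tau^{-2}\int|y-z|\varphi_\tau(y-z)\,G(dz)\le\tau^{-2}\Big(|y|+\int|z|\,G(dz)\Big)\rho(y).$$
So $\rho$ is $B$-regular when $\tau^{-2}$ and $\int|z|\,dG$ are at most $\sqrt B$. Both have exponential tails, the second because $E\exp\int|z|\,dG\le Ee^{|N(0,1)|}$. This proves (P1).

For (P2) we use the discretization idea of \cite{gv}. Let $G_0$ be the target measure, and put $\epsilon=e^{-2/\sigma}$ and $s=\lceil1/\sigma\rceil$. Cut the interval into pieces of length at most $\sigma$. By Carath\'eodory's theorem, on each piece we can replace $G_0$ by at most $s$ atoms without changing its moments of order less than $s$. Since $\int|\varphi_1^{(s)}|\le\sqrt{s!}$, Taylor's formula shows that $G_0*\varphi_\sigma$ changes by at most $2/\sqrt{s!}\le\epsilon$ in $L^1$.

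The new measure has $N\le C\sigma^{-2}$ atoms. It corresponds to particular values of the first $N$ stick-breaking fractions and the first $N$ atoms of the Dirichlet process. Suppose that these $2N$ variables are within $\epsilon$ of those values and that $\tau\in[\sigma,\sigma+\epsilon]$. Then $\int|\rho-G_0*\varphi_\sigma|\le C(N+1/\sigma)\epsilon\le e^{-1/\sigma}$. By independence, this event has probability at least $\epsilon^{CN}e^{-C/\sigma^2}\ge\exp(-\sigma^{-4})$ for small $\sigma$. \qed

\subsection{Proof of Technical Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
It suffices to treat one trace (\ref{eq:T}). There is a compact interval $J\subset\mathbb J$ that contains the spectrum of $R$ with $P_x$-probability at least $1-e^{-cn}$, for all $x\in\mathcal X$. Truncating the Chebyshev expansion of the analytic function $f_j$ on $J$ gives a polynomial $f_{j,d}$ of degree $d$. Its coefficients are bounded by $C^d$, and it is within $Ce^{-cd}$ of $f_j$ in $C^1(J)$. Put $a_j(y)=g_j(e^y)$. If $\gamma<1$, modify $a_j$ on $y<-M$ so that it is $C^1$ and bounded, with bounded derivative. Substituting $a_j$ and $f_{j,d}$ in (\ref{eq:T}) defines $T_d$.

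Let $\bar T$ and $\bar T_d$ be the same traces with each $f_j$ and $f_{j,d}$ composed with the nearest-point map onto $J$. A Lipschitz function on $\R$ acts on symmetric matrices with the same Lipschitz constant in Frobenius norm. Hence $|\nabla\bar T|\le C\sqrt p$ and, by telescoping, $|\nabla(\bar T-\bar T_d)|\le C\sqrt p\,e^{-cd}$. By (\ref{eq:G}), $\|\bar T^\circ\|_2\le C$ and $\|\bar T^\circ-\bar T_d^\circ\|_r\le C\sqrt r\,e^{-cd}$.

The differences $T-\bar T$ and $T_d-\bar T_d$ vanish outside an event of probability $e^{-cn}$. Their $L^{2r}$ norms are at most $p^C$, by the growth conditions. For $\gamma<1$ we use here that $\|Y^{-1}\|\le\tr Y^{-1}$ and that $(Y^{-1})_{ii}$ is distributed as $n/\chi^2_{n-p+1}$. So their $L^r$ norms are at most $p^Ce^{-cn/(2r)}=o(1)$. This proves the first two assertions.

For fixed $d$, $T_d$ is a function of $x$ plus a linear combination of traces as in Lemma \ref{lem:genus}, whose diagonal matrices are continuous functions of $\Lambda$. Along the stated sequences, its variance converges to a limit that depends on the sequence only through $H$, and its higher cumulants tend to zero. So $T_d^\circ$ is asymptotically normal. Letting $d\to\infty$ in the approximation bound with $r=2$ gives the last assertion.
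\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:words}]
Changing the sign of row $i$ of $Z$ changes the sign of $W_{ij}$ for $j\ne i$, so $E_xW_{ij}=0$. If $W$ has degree $k$, then for any fixed matrix $K$,
\begin{equation}\label{eq:grad}
|\nabla\tr(K^TW)|\le k\|R\|^{k-1}\|K\|_F.
\end{equation}
The $L^{4r}$ norm of $k\|R\|^{k-1}$ is at most $C^k\le L^C$. Taking $K=e_ie_j^T$ and $K=I$, and applying (\ref{eq:G}), proves (a).

The gradient of the sum in (b) consists of the gradient in (\ref{eq:grad}), evaluated at $K_{ij}=N_{ij}W_{ij}'^\circ$, and a symmetric term. By Minkowski's inequality and (a), $\|K\|_F$ has $L^{4r}$ norm at most $L^Cp^{-1/2}\|N\|_F$. In (c), $K$ is diagonal with $K_{ii}=\sum_jN_{ij}W_{jj}'^\circ$, and $\|K\|_F$ has $L^{4r}$ norm at most $L^C\|N\|$. In both cases (\ref{eq:G}) gives the result.

In (d) we may assume that $k\ge1$ and that each factor has weight at most one. Put $b_0(y)=e^ya_0(y)a_k(y)$, and $b_l(y)=e^ya_l(y)$ for $0<l<k$. Then
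$$E_xW_{ii}=b_0(x_i)\sum_{j_1,\dots,j_{k-1}}E\big[Y_{ij_1}Y_{j_1j_2}\cdots Y_{j_{k-1}i}\big]\prod_{l=1}^{k-1}b_l(x_{j_l}).$$
The expectations on the right are nonnegative by Wick's formula, and their sum is $E(Y^k)_{ii}\le C^k$. Let $\mu_W(x_i)$ be the average of this expression over the $x_j$ with $j\ne i$. Then $[\mu_W]\le C^k$. By symmetry, the coefficients of the terms that involve a given $j\ne i$ add up to at most $kC^k/(p-1)$. McDiarmid's inequality, applied given $x_i$, proves (d).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
Suppose there are $N\le p$ summands, each distributed as $\zeta$. Let $\phi$ be the characteristic function of $\zeta$, and put $v(t)=E(t^T\zeta)^2$ and $\beta=20mL$. With $g\sim N(0,\beta^{-4}I_m)$,
$$\mathbb P(\|S\|\le\beta^3)+e^{-\beta^2/2}\ge E\exp\big\{-\|S\|^2/(2\beta^4)\big\}=E\,\mathrm{Re}\,\phi(g)^N.$$
For $\|t\|\le1/\beta$, Taylor's formula gives $|\log\phi(t)+v(t)/2|\le v(t)/\beta$. If $Nv(t)\le\beta$, the argument of $\phi(t)^N$ is at most one in absolute value, so its real part is positive. If $Nv(t)>\beta$, its modulus is at most $e^{-\beta/4}=p^{-5m}$. For $\|t\|\le1/p$, its real part is at least $1/2$. Finally, $\mathbb P(\|g\|>1/\beta)\le p^{-5m}$ and $\mathbb P(\|g\|\le1/p)\ge p^{-2m}$. So the right side is at least $\frac12p^{-2m}-2p^{-5m}$, and the lemma follows.
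\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
For $k=1$ the variance is $2a^2\tr\Sigma^{*2}/n$. For $k\ge2$, regard $T(\Lambda,R)$ as a polynomial of degree $2k$ in $Z$. Products of $2k$ distinct entries of $Z$ are orthonormal, and each is orthogonal to every other monomial of degree at most $2k$. They occur only in $a\tr R^k$. Each choice of $k$ distinct rows and $k$ distinct columns, in order, contributes such a product to $\tr R^k$, with a coefficient of at least $(\lambda_{\min}(\Sigma^*)/n)^k$. All contributions are positive, so $V_T\ge a^2\gamma^k\liminf\lambda_{\min}(\Sigma^*)^{2k}>0$.
\end{proof}

\end{document}
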